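\documentclass[10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setenumerate{label={\normalfont (\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ind}{\mathrm{ind}}
\newcommand{\cind}{\mathrm{cind}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Circular avoidance of patterns and patterns with reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Currie conjectured that every $k$-avoidable pattern is avoided by arbitrarily long circular words on $k$ letters. We prove this for every pattern, with or without reversal, that is avoided by exponentially many words on $k$ letters. In fact, along a sequence of lengths, the circular words then have the same growth rate as the ordinary words. We show that the conjecture is false in general, by constructing a $2$-avoidable pattern that is avoided by only finitely many binary circular words. We also disprove two companion conjectures on the set of lengths of the circular words that avoid a pattern.
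\end{abstract}

\section{Preliminaries}

We use the terminology of \cite{CMR}. A \emph{pattern} is a nonempty word over an alphabet of \emph{variables}. A \emph{pattern with reversal} may also contain the mirror image $x^R$ of a variable $x$. An \emph{instance} of $p$ is obtained by substituting a nonempty word for each variable $x$, and the reversal of that word for $x^R$. A word \emph{encounters} $p$ if one of its factors is an instance of $p$, and \emph{avoids} $p$ otherwise. If infinitely many words on $k$ letters avoid $p$, then $p$ is \emph{$k$-avoidable}. The least such $k$ is the \emph{avoidability index} $\ind(p)$.

A variable $x$ is \emph{isolated} in $p$ if $x$ and $x^R$ together appear exactly once. The \emph{fragments} of $p$ are its maximal nonempty factors with no isolated variable. Isolated variables can absorb arbitrary gaps. Hence, if some substitution sends every fragment of $p$ to a word that appears infinitely often in a right-infinite word $\mathbf{w}$, then $\mathbf{w}$ encounters $p$.

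The words $uv$ and $vu$ are \emph{conjugate}. The \emph{circular word} $[w]$ is the set of conjugates of $w$, and it \emph{avoids} $p$ if all of these conjugates do. We write $w^{\ZZ}$ for the bi-infinite word $\cdots www\cdots$. The \emph{circular index} $\cind(p)$ is the least $k$ such that arbitrarily long circular words on $k$ letters avoid $p$.

Let $a_n(p,k)$ be the number of words of length $n$ on $k$ letters that avoid $p$, and let $c_n(p,k)$ be the corresponding number of circular words. Since $a_n(p,k)$ is submultiplicative, the \emph{growth rate}
\[
\lambda(p,k)=\lim_{n\to\infty}a_n(p,k)^{1/n}
\]
exists. We say that $p$ has \emph{exponential growth} on $k$ letters if $\lambda(p,k)>1$, and \emph{polynomial growth} if $a_n(p,k)$ is bounded by a polynomial in $n$.

A \emph{pattern with constants} over an alphabet $\Gamma$ is a nonempty word made of variables and letters of $\Gamma$. These letters are left unchanged in an instance. In particular, a word over $\Gamma$ is a pattern with constants whose only instance is itself. To avoid a set of patterns is to avoid each of its members.

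Finally, the \emph{complement} of a binary word is obtained by exchanging $0$ and $1$. The \emph{mixed triples} are the six binary words of length $3$ other than $000$ and $111$. All logarithms have base $2$.

\section{Introduction}

Our understanding of the avoidability index has changed a great deal in recent years. Currie, Mol, and Rampersad \cite{CMR} used avoidance bases to show that the largest finite index of a formula with reversal on three variables is $5$. Ochem then proved that the index is unbounded, first with reversal \cite{Ochem2021} and later without it \cite{OchemIndices}. He also proved that $2$-avoidability is undecidable \cite{OchemUndecidable}.

Less is known about circular words. There are square-free ternary circular words of every length at least $18$ \cite{Currie2002}, and cube-free binary circular words of every length \cite{CurrieFitzpatrick}; see also \cite{AberkaneCurrie}. These results rest on constructions tailored to the repetition in question. For general patterns, Currie presented the following conjectures at WORDS 2003. See his survey \cite{Currie2005}, and Conjectures 1.1.03.7 and 1.1.03.9 in N\'eraud's collection of open problems \cite{Neraud}.

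\begin{conjecture}[Currie]\label{Conj}
Let $p$ be a $k$-avoidable pattern.
\begin{enumerate}
\item Arbitrarily long circular words on $k$ letters avoid $p$.
\item If $p$ has exponential growth on $k$ letters, then $c_n(p,k)>0$ for all sufficiently large $n$.
\item If $p$ has polynomial growth on $k$ letters, then $\{n\colon\ c_n(p,k)>0\}$ has density $0$.
\end{enumerate}
\end{conjecture}

We settle all three parts. Our first theorem gives a strong form of (a) whenever the growth is exponential. It makes no assumption on the shape of the pattern or on the size of the alphabet.

\begin{theorem}\label{Growth}
Let $p$ be a pattern with reversal. If $\lambda(p,k)>1$, then
\[
\limsup_{n\to\infty}c_n(p,k)^{1/n}=\lambda(p,k).
\]
\end{theorem}

Our second theorem shows that the hypothesis cannot be weakened to $k$-avoidability, and that the upper limit cannot be replaced by a limit. Every part of Conjecture~\ref{Conj} is false as stated.

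\begin{theorem}\label{Counter}
There are $2$-avoidable patterns $p_1$, $p_2$, and $p_3$, without reversal or constants, with the following properties on two letters.
\begin{enumerate}
\item The pattern $p_1$ has polynomial growth, and only finitely many circular words avoid it.
\item The pattern $p_2$ has exponential growth, and only finitely many circular words of odd length avoid it.
\item The pattern $p_3$ has polynomial growth, and the set of lengths of circular words that avoid it is infinite with bounded gaps.
\end{enumerate}
\end{theorem}

Theorem~\ref{Growth} is proven in Section~\ref{GrowthSection}. The remaining sections are independent of it, and lead to Theorem~\ref{Counter}. Their main tool is Theorem~\ref{Simulation}, which encodes a finite set of patterns with constants in one ordinary pattern.

The closest earlier result is Ochem's encoding theorem \cite[Theorem~11]{OchemUndecidable}. The idea of using the mixed triples to force variables to be letters, and then using these letters as switches that select one of several tests, appears there. Ochem's theorem concerns infinite words, and tests in which no variable is repeated within a fragment. For circular words we need tests with repeated variables, and we need to detect a single violation in a finite word with only bounded room on either side. We therefore give a separate construction. None of our proofs uses a computer.

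\section{Exponential growth passes to circular words}\label{GrowthSection}

We build a circular word from long words that avoid $p$, each overlapping the next in a word that we call an anchor. The anchors are made of pieces that appear only once around the circle. A variable that is not isolated cannot cover such a piece, so no fragment of $p$ can cross an anchor. The difficulty is to close the circle before the pieces start to repeat.

Fix $p$ and $k$ with $h=\log\lambda(p,k)>0$, and let $d=|p|$. Note that $d\geq 2$. The bi-infinite words on $k$ letters that avoid $p$ form a subshift, whose topological entropy is $h$. Indeed, suppose that it has $b_n$ factors of length $n$. By compactness there is an $e$ such that the middle $n$ letters of every word of length $n+2e$ avoiding $p$ form one of these factors. Hence $a_{jn+2e}(p,k)\leq k^{2e}b_n^j$ for all $j$, while $b_n\leq a_n(p,k)$.

Every nonempty subshift carries an ergodic invariant probability measure whose entropy equals the topological entropy \cite[Chapter~8]{Walters}. Let $\mu$ be such a measure, and let $\mathbf{x}$ be a random bi-infinite word with distribution $\mu$. Write $\mathbf{x}[i,j)=x_i\cdots x_{j-1}$, and let $\cL$ be the set of finite words of positive measure. Almost surely, every word of $\cL$ appears infinitely often in the right half of $\mathbf{x}$. Therefore
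\begin{equation}\label{NoFragments}
\mbox{no substitution sends all fragments of $p$ into $\cL$.}
\end{equation}

By the Shannon--McMillan--Breiman theorem, $-\frac1n\log\mu(\mathbf{x}[0,n))\to h$ almost surely. By the ergodic theorem, the same limit holds in probability when $\mu$ is conditioned on all letters to the left of the interval, or on all letters to its right.

Fix $\varepsilon$ with $0<\varepsilon<h/(100d)$. Call an interval $I$ \emph{unpredictable} if both of these conditional probabilities of $\mathbf{x}_I$ are at most $2^{-(h-\varepsilon)|I|}$. The probability that $I$ is unpredictable tends to $1$ as $|I|\to\infty$. If $S$ is a set of at most $s$ words that depends only on the letters to the left of $I$, or only on those to its right, then conditioning on these letters gives
\begin{equation}\label{Guess}
\Pr(I\mbox{ is unpredictable and }\mathbf{x}_I\in S)\leq s\,2^{-(h-\varepsilon)|I|}.
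\end{equation}

Fix an integer $b$ with $b\varepsilon\geq 2h+9\varepsilon$. Let $r$ be a large multiple of $3$. All asymptotic statements below refer to $r\to\infty$. Put
\[
m=dr,\qquad N=bm,\qquad T=\lceil 2^{3\varepsilon m}\rceil,\qquad R=\lceil 2^{4\varepsilon m}\rceil,
\]
so that $TN+m\leq R$. Let $U$ be the set of words of length $r$ and measure at least $2^{-(h+\varepsilon)r}$. An \emph{anchor} is a product of $d$ words of $U$, called its \emph{pieces}. If $V$ is the set of anchors, then
\[
|U|\leq 2^{(h+\varepsilon)r}\quad\mbox{and}\quad |V|\leq 2^{(h+\varepsilon)m}.
\]

We say that position $i$ of $\mathbf{x}$ is \emph{good} if the following conditions hold.
\begin{enumerate}[label=(\roman*)]
\item The word $\mathbf{x}[i,i+m)$ is an anchor, and $[i,i+m)$ is unpredictable.
\item We have $\mu(\mathbf{x}[i,i+n))\leq 2^{-(h-\varepsilon)n}$ for all $n\geq m$.
\item Each piece of $\mathbf{x}[i,i+m)$ appears exactly once in $\mathbf{x}[i-R,i+R)$, and its reversal does not appear there.
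\end{enumerate}
The treatment of (iii) below adapts the usual lower bound on recurrence times; compare \cite{OrnsteinWeiss}.

\begin{lemma}\label{Good}
A given position is good with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Conditions (i) and (ii) follow from the limits above. For (iii), let $J$ be the interval occupied by one of the $d$ pieces. With probability $1-o(1)$, the interval $J$, its first third, and its last third are all unpredictable.

If $\mathbf{x}_J$ also appears at an earlier position, then it can be recovered letter by letter from that position and the letters to the left of $J$. This is so even when the two appearances overlap. A later appearance is symmetric.

Suppose instead that the reversal of $\mathbf{x}_J$ occupies an interval $J'$. The reflection exchanging $J$ and $J'$ preserves the letters in $J$. If its centre is at or to the right of the midpoint of $J$, then the first third of $J$ is determined by $J'$ and the letters to the right of that third. Otherwise, the last third is determined by $J'$ and the letters to its left.

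In each case there are at most $2R$ positions to consider. By \eqref{Guess}, condition (iii) fails with probability $o(1)+O\left(R\,2^{-(h-\varepsilon)r/3}\right)$. This is $o(1)$, since $4\varepsilon d<(h-\varepsilon)/3$.
\end{proof}

Let $\alpha,\beta\in V$ and $1\leq t\leq T$. A \emph{link of size $t$} from $\alpha$ to $\beta$ is a word of $\cL$ of length $tN+m$, with prefix $\alpha$ and suffix $\beta$, in which each piece of $\alpha$ or $\beta$ appears exactly once and the reversals of these pieces do not appear. Call $(\alpha,\beta,t)$ \emph{rich} if there are at least $2^{(h-2\varepsilon)tN}$ such links. Form a digraph on $V$ with an arc from $\alpha$ to $\beta$ whenever $(\alpha,\beta,t)$ is rich for some $t$.

\begin{lemma}\label{Core}
For large $r$, there is a nonempty set $V'\subseteq V$ such that every vertex of $V'$ has at least $2^{(h-8\varepsilon)m}$ out-neighbours in $V'$.
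\end{lemma}

\begin{proof}
Suppose not. By repeatedly deleting a vertex of small out-degree, we obtain a bijection $\rho\colon V\to\{1,\dots,|V|\}$ such that every $\alpha$ has fewer than $2^{(h-8\varepsilon)m}$ out-neighbours $\beta$ with $\rho(\beta)\geq\rho(\alpha)$. We show that $\rho$ would have to decrease along $\mathbf{x}$ by more than $|V|$.

For $0\leq i\leq T$, put $Y_i=\mathbf{x}[iN,iN+m)$, and call the index $i$ good if position $iN$ is good. If $i<j$ are both good, then $\mathbf{x}[iN,jN+m)$ is almost surely a link from $Y_i$ to $Y_j$. Fix $i<j$, and put $t=j-i$. By (ii), the probability that $i$ and $j$ are good but $(Y_i,Y_j,t)$ is not rich is at most
\[
|V|^2\,2^{(h-2\varepsilon)tN}\,2^{-(h-\varepsilon)tN}\leq 2^{2(h+\varepsilon)m-\varepsilon N}\leq 2^{-7\varepsilon m}.
\]
By \eqref{Guess}, the probability that they are good and $Y_j$ is an out-neighbour of $Y_i$ with $\rho(Y_j)\geq\rho(Y_i)$ is also at most $2^{-7\varepsilon m}$. There are $O(2^{6\varepsilon m})$ pairs $i<j$. So, with probability $1-o(1)$, the value $\rho(Y_i)$ strictly decreases along the good indices.

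Put $g=2^{(h-3\varepsilon/2)m}$. Call $i<T$ \emph{steep} if $i$ and $i+1$ are good and $|\rho(Y_i)-\rho(Y_{i+1})|>g$. By Lemma~\ref{Good} and \eqref{Guess}, a given index fails to be steep with probability at most
\[
o(1)+(2g+1)2^{-(h-\varepsilon)m}=o(1),
\]
uniformly in $i$. By Markov's inequality, at least $T/2$ indices are steep with probability $1-o(1)$. Thus for some $\mathbf{x}$ the total decrease of $\rho$ is at least
\[
gT/2\geq 2^{(h+3\varepsilon/2)m-1}>|V|,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Growth}]
For each arc from $\alpha$ to $\beta$, fix a size $t$ for which $(\alpha,\beta,t)$ is rich, and let $\Lambda(\alpha,\beta)$ be the set of links of that size. Choose $s=\lceil 2^{10\varepsilon m}\rceil$ anchors $\alpha_1,\dots,\alpha_s$ independently and uniformly from the set $V'$ of Lemma~\ref{Core}. The probability that some $\alpha_i$ has no out-neighbour $\alpha_j$ with $j\neq i$ is at most
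\[
s\left(1-2^{-9\varepsilon m}\right)^{s-1}=o(1).
\]

For a pair $i\neq j$, call a link in $\Lambda(\alpha_i,\alpha_j)$ \emph{spoiled} if it contains a piece of some $\alpha_l$ with $l\notin\{i,j\}$, or the reversal of such a piece. A link has at most $R$ factors of length $r$. Given $\alpha_i$ and $\alpha_j$, a fixed link is therefore spoiled by $\alpha_l$ with probability at most
\[
\frac{2Rd\,|U|^{d-1}}{|V'|}=O\left(2^{13\varepsilon m-hr}\right).
\]
The expected sum, over all pairs $(i,j)$ that give an arc, of the proportion of spoiled links is $O\left(2^{43\varepsilon m-hr}\right)=o(1)$. So we can fix the anchors in such a way that each has an out-neighbour among the others, and at most half of every $\Lambda(\alpha_i,\alpha_j)$ is spoiled.

Following arcs until an index repeats, we find a cycle of distinct indices. After renumbering, it is $\alpha_1\to\alpha_2\to\cdots\to\alpha_\ell\to\alpha_1$, with $\ell\geq2$. Let $t_1,\dots,t_\ell$ be the sizes fixed for its arcs. Choose an unspoiled link for each arc, delete the last $m$ letters of each, and concatenate the results. This gives a word $u$ of length $n=(t_1+\dots+t_\ell)N$. Different choices give different words, so the number of words obtained is at least
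\[
\prod_{i=1}^{\ell}2^{(h-2\varepsilon)t_iN-1}\geq 2^{(h-3\varepsilon)n}.
\]

We claim that $[u]$ avoids $p$. In $u^{\ZZ}$, the factor running from the start of one chosen anchor to the end of the next is a chosen link. So every factor that does not cover a whole anchor lies inside a chosen link. This applies to all factors of length $r$. Hence each piece of $\alpha_1,\dots,\alpha_\ell$ appears exactly once per period, and its reversal never appears.

Suppose that a conjugate of $u$ contains an instance of $p$. No appearance of a variable that is not isolated can cover a piece, since a second appearance would supply another copy of that piece or of its reversal. If the image of a fragment covered a whole anchor, then one of the $d$ pieces would miss all of the at most $d-1$ boundaries between its variables. That piece would be covered by a single variable, which is impossible. Hence the image of every fragment lies in a link, and belongs to $\cL$. This contradicts \eqref{NoFragments}, and proves the claim.

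It follows that $c_n(p,k)\geq 2^{(h-3\varepsilon)n}/n$. Here $n\geq N$ tends to infinity with $r$, and $\varepsilon$ is arbitrarily small. The opposite inequality holds because $c_n(p,k)\leq a_n(p,k)$.
\end{proof}

\section{Forcing variables to be letters}\label{LettersSection}

Define a morphism $\eta\colon\{a,b,c\}^*\to\{0,1\}^*$ by
\[
\eta(a)=011,\qquad \eta(b)=001,\qquad \eta(c)=0011.
\]
Let $\cG$ be the set of factors of the words $\eta(t)$ with $t$ square-free. We call the three images \emph{blocks}. A \emph{cut} is the middle of a factor $10$. The cuts of $\eta(t)$ are exactly the boundaries between consecutive blocks, so $\eta$ is injective. If $t$ is square-free, then
\begin{equation}\label{Aligned}
\mbox{no square in $\eta(t)$ has its start, centre, and end at block boundaries.}
\end{equation}

\begin{lemma}\label{Eta}\
\begin{enumerate}
\item None of $000$, $111$, $1010$, $010010$, and $101101$ belongs to $\cG$.
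\item A word of $\cG$ with period $n$ has length at most $2n+2$.
\item Every word of $\cG$ is cube-free.
\end{enumerate}
\end{lemma}

\begin{proof}
The first three words in (a) appear in no product of blocks. The last two require the factors $bb$ and $aa$, respectively.

For (b), suppose that $w$ is a factor of $\eta(t)$ with period $n$ and length $2n+3$, where $t$ is square-free. By (a), the word $w$ is not constant, so it has $j\geq1$ cuts per period, and at least $2j$ cuts in all. By \eqref{Aligned} it has exactly $2j$. Hence $w=s\,\eta(yey)\,s'$, where $e$ is a letter, $|\eta(ye)|=n$, and $s$ and $s'$ are nonempty and contain no cut. By periodicity, $s$ is a suffix and $s'$ is a prefix of $\eta(e)$. Also
\[
|s|+|s'|=|\eta(e)|+3\geq 6.
\]
Since $t$ is square-free, the letters on either side of $yey$ in $t$ differ from $e$. Distinct blocks have no common prefix or suffix of length $4$, so $|s|=|s'|=|\eta(e)|=3$. But then $\eta(e)$ is both a prefix and a suffix of $0011$, which is impossible.

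Part (c) follows from (a) for periods $1$ and $2$, and from (b) for larger periods.
\end{proof}

The next lemma plays the role of \cite[Lemma~10]{OchemUndecidable}, where a different morphism is used.

\begin{lemma}\label{Pair}
Let $x$ and $y$ be nonempty words such that $xxy$, $xyx$, $yxx$, $yyx$, $yxy$, and $xyy$ all belong to $\cG$. Then $\{x,y\}=\{0,1\}$.
\end{lemma}

\begin{proof}
By cube-freeness, neither of $x$ and $y$ is a prefix or a suffix of the other. Let $\alpha$ be their longest common prefix, let $\omega$ be their longest common suffix, and put $\pi=\omega\alpha$. The words $xx\alpha$ and $\omega xx$ lie in $\cG$ and have period $|x|$, so $|\alpha|,|\omega|\leq2$. The four products $xx$, $xy$, $yx$, and $yy$ show that $e\pi e'\in\cG$ for all letters $e$ and $e'$. Thus $|\pi|\neq1$, and $\pi$ neither begins nor ends with $00$ or $11$. If $\pi$ is nonempty, this leaves
\[
\pi\in\{01,\ 10,\ 010,\ 101,\ 0101,\ 1010,\ 0110,\ 1001\}.
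\]
Lemma~\ref{Eta}(a) excludes all of these except $10$.

\begin{description}
\item[Case I: $\pi=10$.] If $\alpha=10$ or $\omega=10$, then $xx\alpha$ or $\omega xx$ contradicts \eqref{Aligned}. Otherwise $\omega=1$ and $\alpha=0$. One of the two words, say $x$, then begins with $00$. As $00$ appears only at the start of a block, the prefix $xx$ of $xxy$ contradicts \eqref{Aligned}.

\item[Case II: $\pi$ is empty.] Say that $x$ begins with $1$ and $y$ begins with $0$. Each of $x$ and $y$ can be preceded and followed by both letters, so neither begins or ends with $00$ or $11$. Suppose that $|x|\geq2$, so that $x$ begins with $10$. Exactly one of $x$ and $y$ ends with $0$. It can be followed by $x$, so it does not end with $10$. Therefore $y=0$ and $x$ ends with $1$. But then $xyx$ contains $1010$. We conclude that $x=1$, and that $y$ ends with $0$. If $|y|\geq2$, then $yxy$ contains $1010$. So $y=0$.\qedhere
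\end{description}
\end{proof}

\begin{lemma}\label{Pin}
Let $e\in\{0,1\}$, and let $z$ be a nonempty word. If $uz$ and $zu$ belong to $\cG$ for all three binary words $u\neq ee$ of length $2$, then $z=e$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{Eta}(a). If $e=1$, then $00z$ shows that $z$ begins with $1$. A second letter $1$ is excluded by $01z$, and a second letter $0$ by $10z$. If $e=0$, then $z11$ shows that $z$ ends with $0$. A preceding letter $0$ is excluded by $z01$, and a preceding letter $1$ by $z10$.
\end{proof}

We also need a finite form of \cite[Lemma~9]{OchemUndecidable}.

\begin{lemma}\label{Triples}
There is a constant $C_0$ such that every binary word of length $C_0$ contains a cube or contains all six mixed triples.
\end{lemma}

\begin{proof}
Otherwise, by compactness, some infinite cube-free binary word misses a mixed triple. Its runs have length $1$ or $2$. If both lengths recurred for both letters, then all mixed triples would appear. So we may assume that eventually every run of ones is the same word $u$. Two successive runs of zeros of equal length then give $(0u)^3$ or $(0u0)^3$. Hence these lengths eventually alternate, and the word is eventually periodic, a contradiction.
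\end{proof}

\section{Encoding patterns with constants in a single pattern}\label{EncodingSection}

Call a binary pattern with constants \emph{padded} if it has the form $w_0X_1w_1\cdots X_sw_s$, where $s\geq0$, the $X_i$ are variables (not necessarily distinct), and each $w_i$ is a binary word of length at least $7$. Its complement is obtained by complementing the constants.

\begin{lemma}\label{Merge}
Let $\cF$ be a finite nonempty set of padded patterns that is closed under complementation. There are a pattern $p$ without constants and a number $C_1$ with the following properties.
\begin{enumerate}
\item Every word of $\cG$ that avoids $\cF$ avoids $p$.
\item If $u_1u_2u_3$ is a binary word with $|u_1|,|u_3|\geq C_1$, and $u_2$ is an instance of a member of $\cF$, then $u_1u_2u_3$ encounters $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\cF=\{F_1,\dots,F_t\}$, with variables renamed so that different members share none. Obtain $f_j$ from $F_j$ by replacing each appearance of a constant with its own new variable. We call these variables \emph{slots}, and write $e(z)$ for the constant replaced by the slot $z$.

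A \emph{mode} consists of an index $j\in\{1,\dots,t\}$ and, for every slot $z$ outside $f_j$, an ordered pair of binary words of length $2$. A mode gives every slot a list of three \emph{left contexts} and a list of three \emph{right contexts}, as follows.
\begin{itemize}
\item If $z$ lies in $f_j$, then both lists consist of the three words of length $2$ other than $e(z)e(z)$, in lexicographic order.
\item Otherwise, all left contexts of $z$ equal the first word of its pair, and all right contexts equal the second.
\end{itemize}
Let $\Omega$ be the finite set of modes. For each $S\subseteq\Omega$, introduce a variable $y_S$, called a \emph{switch}. Its \emph{value} in a mode $\sigma$ is $1$ if $\sigma\in S$, and $0$ otherwise.

Let $B_0$ be a list of all words $y_Sy_{S'}y_{S''}$ whose value is a mixed triple in every mode. Equivalently, $S\cap S'\cap S''=\emptyset$ and $S\cup S'\cup S''=\Omega$. For each slot $z$ and each $i\in\{1,2,3\}$, there is a unique product $y_Sy_{S'}$ whose value in every mode is the $i$th left context of $z$. Form the word $y_Sy_{S'}z$. In the same way, form three words $zy_Sy_{S'}$ from the right contexts. For $1\leq j\leq t$, let $B_j$ list these six words for every slot of $f_j$, followed by $f_j$ itself. The pattern $p$ consists of the entries of $B_0,B_1,\dots,B_t$ in order, with a new variable between each entry and the next.

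\medskip
For (a), suppose that a substitution $g$ sends $p$ to a factor of $w\in\cG$. Write $S^c=\Omega\setminus S$. All six mixed products of three factors from $y_S$ and $y_{S^c}$ are entries of $B_0$. By Lemma~\ref{Pair}, the words $g(y_S)$ and $g(y_{S^c})$ are complementary letters. Put
\[
\mathcal{U}=\{S\subseteq\Omega\colon\ g(y_S)\neq g(y_\emptyset)\}.
\]
We use the ultrafilter argument familiar from proofs of Arrow's theorem. Exactly one of $S$ and $S^c$ is in $\mathcal{U}$, and $\emptyset\notin\mathcal{U}$. Since $w$ is cube-free, the three sets in an entry of $B_0$ are neither all in $\mathcal{U}$ nor all outside it. If $S\in\mathcal{U}$ and $S\subseteq S'$, then the entry $y_{S^c}y_{S'}y_\emptyset$ gives $S'\in\mathcal{U}$. If $S,S'\in\mathcal{U}$, then the entry $y_Sy_{S'}y_{(S\cap S')^c}$ gives $S\cap S'\in\mathcal{U}$. So $\mathcal{U}$ is an ultrafilter on a finite set, and consists of the sets that contain some mode $\sigma$.

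Thus $g$ gives every switch its value in $\sigma$, or gives every switch the complementary value. Let $j$ be the index of $\sigma$. By Lemma~\ref{Pin}, either $g(z)=e(z)$ for all slots of $f_j$, or $g(z)=1-e(z)$ for all of them. Hence $g(f_j)$ is an instance of $F_j$ or of its complement, and $w$ does not avoid $\cF$.

\medskip
For (b), call a word \emph{saturated} if some substitution sends every entry to a factor of it. These factors may overlap. We claim that if $n$ is large enough, then every binary word $W$ of length $n$ has the following two properties.
\begin{enumerate}[label=(\roman*)]
\item For every $j$, the word $W$ contains an instance of $f_j$ with at least two more letters on each side.
\item Either $W$ contains all mixed triples, or $W$ is saturated.
\end{enumerate}

For (i), take many widely spaced appearances of one letter. Send all variables of $F_j$ to this letter, and let the slots fill the gaps.

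For (ii), suppose that $W$ misses a mixed triple. By Lemma~\ref{Triples} and the pigeonhole principle, $W$ contains at least $|p|+2$ copies of one cube $AAA$, separated by nonempty gaps. Send every switch to $A$, and every variable of every $F_j$ to $AA$. Each maximal string of slots has length at least $7$, so its length can be written as $1+3i+4i'$ with $i,i'\geq0$. We can therefore read the string as one \emph{long} slot, followed by groups that each consist of two or three \emph{short} slots and then a long slot. Send every short slot to $A$.

Now $f_j$ begins and ends with a long slot, and the part between two successive long slots has image $AA$ or $AAA$. Place these images on successive copies of $AAA$, keeping one extra copy at each end. Let the long slots take the intervening nonempty words. Then the image of $f_j$ is a factor of $W$, and the image of each long slot is preceded and followed by $AA$. Every entry that involves no long slot has image $AAA$. So $W$ is saturated, and the claim holds.

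Fix such an $n$. Choose $C_1$ so large that every binary word of length $C_1$ contains $|p|$ copies of a single word of length $n$, with nonempty gaps between them and at both ends. Let $W_1$ and $W_3$ be such words for $u_1$ and $u_3$. If $W_1$ is saturated, we obtain an instance of $p$ by using a new copy of $W_1$ for each entry. So we may assume that $W_1$ contains all mixed triples.

Let $u_2$ be an instance of $F_j$. Send $f_j$ to $u_2$, with each of its slots $z$ sent to $e(z)$. Send $f_i$ to an instance given by (i), chosen in $W_1$ if $i<j$ and in $W_3$ if $i>j$. Let $\sigma$ be the mode of index $j$ that records, for each slot outside $f_j$, the two letters before and the two letters after its image in the chosen place. Send every switch to its value in $\sigma$.

The entries of $B_0$, and those of $B_j$ other than $f_j$, now have mixed triples as images. So every entry before $f_j$ has its image in $W_1$, and every entry after $f_j$ has its image in $W_3$. Using $u_2$ for $f_j$, and a new copy of $W_1$ or $W_3$ for each other entry, we obtain an instance of $p$.
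\end{proof}

To pass to an arbitrary alphabet, we use the following results.

\begin{theorem}[Brandenburg \cite{Brandenburg}]\label{Brand}\
\begin{enumerate}
\item For every finite alphabet $\Delta$, there is a uniform morphism $\theta\colon\Delta^*\to\{a,b,c\}^*$ of positive length that sends square-free words to square-free words.
\item The number of square-free ternary words grows exponentially with their length.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Simulation}
Let $\cQ$ be a finite set of patterns with constants over a finite alphabet $\Gamma$, with $XX\in\cQ$. There are a pattern $p$ without constants, an injective morphism $\psi\colon\Gamma^*\to\{0,1\}^*$ whose images have even length, and a number $C$, such that the following hold.
\begin{enumerate}
\item If $v$ avoids $\cQ$, then $\psi(v)$ avoids $p$. If $[v]$ avoids $\cQ$ and $|v|\geq2$, then $[\psi(v)]$ avoids $p$.
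\item Up to complementation, every binary word that avoids $p$ has the form $u'\psi(v)u''$, where $|u'|,|u''|\leq C$ and $v$ avoids $\cQ$.
\item Up to complementation, every binary circular word of length at least $C$ that avoids $p$ has the form $[\psi(v)]$, where all factors of $v^{\ZZ}$ of length at most $|v|-C$ avoid $\cQ$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{Brand}(a) to a large alphabet $\Delta$, and let $\ell$ be the length of $\theta$. Distinct letters have distinct images, so $\ell$ is as large as we please. Choose $|\Gamma|+3$ letters of $\Delta$ whose images under $\eta\circ\theta$ have lengths of the same parity. Identify them with the letters of $\Gamma$ and three further letters $d_1,d_2,d_3$. Put
\[
M=\eta(\theta(d_1d_2d_3))\quad\mbox{and}\quad\psi(e)=M\,\eta(\theta(e))\quad\mbox{for } e\in\Gamma.
\]
Then $\psi$ is injective and its images have even length. It is well known, and easy to check, that only finitely many square-free ternary words lack the factor $ba$. So we may assume that $M$ contains $0101$. The complement of $M$ then contains $1010$, and is not in $\cG$.

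Let $v\in\Gamma^*$ be square-free. Inserting $d_1d_2d_3$ before each letter and at the end leaves it square-free, so $\psi(v)M\in\cG$. Moreover, $M$ appears in $\psi(v)M$ only at the start of the image of a letter and at the very end. Indeed, $|M|\geq9\ell$, and any other appearance would lie at a distance
\[
0<n\leq(|M|+4\ell)/2\leq|M|-3
\]
from one of these. The two appearances would form a word of period $n$ and length at least $2n+3$, contrary to Lemma~\ref{Eta}(b).

Let $L=\max_{e\in\Gamma}|\psi(e)|$, and let $\cA$ be the set of factors of length $3L$ of the words $\psi(v)M$ with $v$ square-free. For $q\in\cQ$, obtain $\widehat q$ by replacing each constant $e$ with $\psi(e)$ and each variable $X$ with $MX$, and then appending $M$. If $v'$ is an instance of $q$, then $\psi(v')M$ is an instance of $\widehat q$. Conversely, let $v$ be square-free. By the previous paragraph, every instance of $\widehat q$ in $\psi(v)M$ comes in this way from an instance of $q$ at the corresponding place in $v$.

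Let $\cF$ consist of the patterns $\widehat q$, their complements, and all binary words of length $3L$ that are neither in $\cA$ nor complements of words in $\cA$. Take $p$ and $C_1$ from Lemma~\ref{Merge}.

For (a), if $v$ avoids $\cQ$, then $\psi(v)$ lies in $\cG$ and avoids $\cF$, so it avoids $p$. Now suppose that $[v]$ avoids $\cQ$ and $|v|\geq2$. For each conjugate $u$ of $\psi(v)$, there is a conjugate $ev'$ of $v$, with $e\in\Gamma$, such that $u$ is a factor of $\psi(ev'e)$ that does not cover the last $\psi(e)$ entirely. Every proper factor of $ev'e$ lies in a conjugate of $v$. If $ev'e$ were itself a square, it would contain $ee$ as a proper factor. So $ev'e$ is square-free, and $u\in\cG$. An instance of $\widehat q$ in $u$ would give an instance of $q$ in $ev'$. Hence $u$ avoids $\cF$, and therefore avoids $p$.

For (b), let $u$ be a long binary word that avoids $p$, and delete $C_1$ letters from each end. By Lemma~\ref{Merge}(b), the remaining word $u_0$ avoids $\cF$. So each of its factors of length $3L$ is in $\cA$, or is the complement of a word in $\cA$. Every factor of length $3L-1$ of a word in $\cA$ contains $M$, and hence $0101$, while no complement of a word in $\cA$ contains $0101$. Thus the same alternative holds throughout $u_0$, and we may assume that it is the first.

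The word $M$ appears within the first $3L$ letters of $u_0$. Every factor of $u_0$ of length $3L$ that begins with $M$ begins with $\psi(e)M$ for some $e\in\Gamma$, and $M$ appears in this prefix only at its two ends. So, apart from boundedly many letters at each end, $u_0$ has the form $\psi(v)M$. Since $u_0$ avoids every $\widehat q$, the word $v$ avoids $\cQ$. Short words $u$ are covered by taking $v$ empty and $C$ large.

For (c), let $[u]$ be a long circular word that avoids $p$. Each factor of $u^{\ZZ}$ of length at most $|u|-2C_1$ can be placed in the middle of a conjugate of $u$, so it avoids $\cF$. As in (b), after complementing if necessary, the appearances of $M$ divide $u^{\ZZ}$ into images of letters. This division is invariant under translation by $|u|$, so $[u]=[\psi(v)]$ for some $v$. If $C$ is large enough, then every factor $v'$ of $v^{\ZZ}$ with $|v'|\leq|v|-C$ satisfies $|\psi(v')M|\leq|u|-2C_1$. Hence $v'$ avoids $\cQ$.
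\end{proof}

\section{The three conjectures fail on two letters}\label{CounterSection}

We now find a set of patterns with constants that is avoided by an infinite word, but by no long circular word. The infinite word is a Toeplitz word, in the spirit of the four-letter example of Baker, McNulty, and Taylor \cite{BMT}. Patterns with constants are also used to enforce a Toeplitz structure level by level in \cite{OchemUndecidable}.

Write each positive integer as $i=2^{\nu(i)}(2j+1)$, and put $t_i=j\bmod 32$. Let $\mathbf{t}=t_1t_2\cdots$, and note that $t_{2i}=t_i$. Let $\Gamma=\ZZ_{32}\times\ZZ_{64}$, and define $\mathbf{w}=w_1w_2\cdots$ by $w_i=(t_i,\,i\bmod 64)$. For a word $c=c_0c_1\cdots c_{128}$ over $\Gamma$, put
\[
q_c=c_0X_0c_1X_1\cdots c_{127}X_{127}c_{128},
\]
where the subscripts of the variables are read modulo $32$. Thus $q_c$ has $32$ variables, each appearing four times. Let $\cQ$ consist of the following:
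\begin{itemize}
\item the pattern $XX$;
\item every word of length $129$ over $\Gamma$ that is not a factor of $\mathbf{w}$;
\item every $q_c$ for which the first coordinates of $c$ do not form a factor of $\mathbf{t}$.
\end{itemize}

\begin{lemma}\label{Shift}
Let $D=2^{n+5}o$, where $n\geq1$ and $o$ is odd and positive.
\begin{enumerate}
\item If $n\leq\nu(i)<n+5$, then $t_i\neq t_{i+D}$.
\item If $2^n$ divides $i$, then $t_i$, $t_{i+D}$, $t_{i+2D}$, and $t_{i+3D}$ are not all equal.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), adding $D$ preserves $\nu(i)$ and increases $j$ by $2^{n+4-\nu(i)}o$, which is not a multiple of $32$. In (b), we may now assume that $\nu(i)\geq n+5$. One of $i$ and $i+D$ then has valuation exactly $n+5$. Adding $2D$ to it increases its value of $j$ by the odd number $o$.
\end{proof}

\begin{lemma}\label{Avoids}
The word $\mathbf{w}$ avoids $\cQ$.
\end{lemma}

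\begin{proof}
Equal letters of $\mathbf{w}$ lie at a distance divisible by $64$, to which Lemma~\ref{Shift} applies. If a square had period $D=2^{n+5}o$, then its first half would contain a position of valuation $n$. This contradicts Lemma~\ref{Shift}(a).

Suppose that an instance of some $q_c$ appears in $\mathbf{w}$, with its constants at positions $i_0<i_1<\dots<i_{128}$. Put $D=i_{32}-i_0$, so that $i_{l+32}=i_l+D$ for $0\leq l\leq96$. The image of $X_0$ repeats at distance $D$, so $D=2^{n+5}o$ as above. The interval $[i_0,i_{32})$ contains $32o$ multiples of $2^n$. By Lemma~\ref{Shift}(b), none of them lies in the image of a variable. There are only $32$ constants in this interval, so $o=1$, and $i_0,\dots,i_{128}$ are consecutive multiples of $2^n$. Since $t_{2^ni}=t_i$, the first coordinates of $c$ form a factor of $\mathbf{t}$. Hence $q_c\notin\cQ$.
\end{proof}

Call a finite or bi-infinite word over $\ZZ_{32}$ \emph{$\ell$-legal} if it has length at least $\ell$ and all of its factors of length $\ell$ are factors of $\mathbf{t}$. Its positions fall into two classes according to parity. We say that a class \emph{counts} if each letter in it exceeds the previous letter in it by $1$.

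\begin{lemma}\label{Derive}
Let $s$ be $\ell$-legal, where $\ell\geq9$.
\begin{enumerate}
\item Exactly one parity class of $s$ counts. The word $s'$ formed by the other class is $\lfloor\ell/2\rfloor$-legal.
\item If $s$ is bi-infinite with period $P$, then $64$ divides $P$, and $s'$ has period $P/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The odd positions of $\mathbf{t}$ count. Four successive even positions do not: they spell a factor of $\mathbf{t}$ of length $4$, and such a factor has two letters at distance $2$ that differ by $1$. So exactly one class counts in each factor of $\mathbf{t}$ of length at least $8$. Successive factors of $s$ of length $\ell$ overlap in at least $8$ letters, so they select the same class. Any $\lfloor\ell/2\rfloor$ successive letters of $s'$ lie in one such factor, at even positions of $\mathbf{t}$. This proves (a).

For (b), translation by $P$ must preserve the counting class. So $P$ is even, and $32$ divides $P/2$.
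\end{proof}

For a word $v$ over $\Gamma$, let $s^{(0)}$ be its word of first coordinates. Put $s^{(n+1)}=(s^{(n)})'$ whenever Lemma~\ref{Derive} applies. The letters of $s^{(n)}$ occupy positions of $v$ that are $2^n$ apart.

\begin{lemma}\label{Level}
Let $n\geq1$, and let $v$ be a finite or bi-infinite word whose factors of length at most $2^{n+7}+1$ avoid $\cQ$. If $s^{(0)},\dots,s^{(n-1)}$ are $129$-legal and $s^{(n)}$ has length at least $129$, then $s^{(n)}$ is $129$-legal.
\end{lemma}

\begin{proof}
Each position of $v$ outside $s^{(n)}$ belongs to the counting class of some $s^{(i)}$ with $i<n$. The first coordinates on that class repeat with period $2^{i+6}$ in $v$. The second coordinates of $v$ have period $64$, because all factors of length $129$ are factors of $\mathbf{w}$. Both periods divide $32\cdot2^n$. Therefore the nonempty words between successive positions of $s^{(n)}$ repeat with period $32$.

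It follows that any $129$ successive positions of $s^{(n)}$ span an instance of $q_c$, where $c$ lists the letters of $v$ at these positions. This instance has length $2^{n+7}+1$, so $q_c\notin\cQ$. Hence the first coordinates of $c$ form a factor of $\mathbf{t}$.
\end{proof}

\begin{lemma}\label{Rigid}\
\begin{enumerate}
\item The number of words of length $N$ over $\Gamma$ that avoid $\cQ$ is $O(N^6)$.
\item For each $C$, there are only finitely many words $v$ over $\Gamma$ such that all factors of $v^{\ZZ}$ of length at most $|v|-C$ avoid $\cQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $v$ avoid $\cQ$ and have length $N\geq129$. Then $s^{(0)}$ is $129$-legal. By Lemma~\ref{Level}, we can form $s^{(1)},s^{(2)},\dots$ until the length falls below $129$. This takes at most $\log N$ steps. Given its length, $s^{(i)}$ is determined by $s^{(i+1)}$, the parity of its counting class, and the first letter of that class. So there are at most $64$ choices per step. There are boundedly many choices for the final word and for the second coordinates, and $64^{\log N}=N^6$.

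For (b), suppose that $v$ has the stated property and that $N=|v|$ is large. Form the words $s^{(n)}$ from $v^{\ZZ}$. The word $s^{(0)}$ is $129$-legal with period $N$. As long as $N/2^n\geq256$, we have
\[
2^{n+7}+1\leq N/2+1\leq N-C.
\]
By Lemmas~\ref{Derive} and~\ref{Level} and induction, $s^{(n)}$ is then $129$-legal with period $N/2^n$. So some $s^{(n)}$ is $129$-legal and has a period $P$ with $256\leq P<512$. Three more applications of Lemma~\ref{Derive} show that $s^{(n+3)}$ is $16$-legal with period $P/8$. By Lemma~\ref{Derive}(b), $64$ divides $P/8$. This is impossible, since $P<512$.
\end{proof}

We can now construct the three patterns.

\begin{proof}[Proof of Theorem~\ref{Counter}]
For (a), obtain $p_1$ by applying Theorem~\ref{Simulation} to $\cQ$. By Lemma~\ref{Avoids}, the word $\psi(\mathbf{w})$ avoids $p_1$. By Theorem~\ref{Simulation}(b) and Lemma~\ref{Rigid}(a), the growth of $p_1$ is polynomial. By Theorem~\ref{Simulation}(c) and Lemma~\ref{Rigid}(b), only finitely many binary circular words avoid $p_1$.

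For (b), obtain $p_2$ by applying Theorem~\ref{Simulation} to $\{XX\}$ over a ternary alphabet. The morphism $\psi$ is injective, and sends square-free words to words that avoid $p_2$. So the growth of $p_2$ is exponential, by Theorem~\ref{Brand}(b). By Theorem~\ref{Simulation}(c), every long binary circular word that avoids $p_2$ has even length.

For (c), add a letter $\#$ to $\Gamma$, and obtain $p_3$ from the set $\cQ'=\cQ\cup\{\#X\#\}$. A word that avoids $\cQ'$ contains $\#$ at most once, and its factors over $\Gamma$ avoid $\cQ$. By Lemma~\ref{Rigid}(a) and Theorem~\ref{Simulation}(b), the growth of $p_3$ is polynomial.

On the other hand, $[\#w_1w_2\cdots w_n]$ avoids $\cQ'$ for every $n\geq1$. Indeed, each conjugate contains $\#$ exactly once. In a member of $\cQ$, every constant lies in $\Gamma$ and every variable appears at least twice. So an instance of such a member cannot cover $\#$, and would be a factor of $\mathbf{w}$. By Theorem~\ref{Simulation}(a), all of the circular words $[\psi(\#w_1w_2\cdots w_n)]$ avoid $p_3$. Their lengths increase with bounded gaps.
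\end{proof}

Our two theorems give the following description of the circular index.

\begin{corollary}
Let $p$ be an avoidable pattern with reversal, and let $k=\ind(p)$. Then $\cind(p)$ is $k$ or $k+1$. It is $k$ if $p$ has exponential growth on $k$ letters. The value $k+1$ is attained by a pattern without reversal.
\end{corollary}

\begin{proof}
Clearly $\cind(p)\geq k$. By compactness, some infinite word on $k$ letters avoids $p$ and contains each of its factors infinitely often. Let $u$ be any factor of this word, and let $\#$ be a new letter. In an instance of $p$ in a conjugate of $\#u$, only an isolated variable can cover $\#$. So the image of every fragment would be a factor of $u$, and the infinite word would encounter $p$. Hence $[\#u]$ avoids $p$, and $\cind(p)\leq k+1$. The remaining statements follow from Theorem~\ref{Growth} and Theorem~\ref{Counter}(a).
\end{proof}

\section{Conclusion}

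Exponential growth guarantees that a pattern with reversal is avoided by arbitrarily long circular words, with no loss in the growth rate along a sequence of lengths. Avoidability alone does not guarantee long circular words, and the set of their lengths need not behave as Conjecture~\ref{Conj} predicts.

The pattern $p_2$ defeats Conjecture~\ref{Conj}(b) by a divisibility condition. We do not know whether this is the only obstacle. If $p$ has exponential growth on $k$ letters, is there an integer $q$ such that $c_n(p,k)>0$ for all large multiples $n$ of $q$? The proof of Theorem~\ref{Growth} does not answer this, because its anchors grow with the length of the circular word.

We have also left open the case of intermediate growth, which is known to occur for patterns with reversal \cite{CurrieRampersad}. Finally, our counterexamples are binary, and they have a very large number of variables. It would be interesting to find short examples, and to know whether every index $k\geq3$ is attained by a pattern of circular index $k+1$.

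\begin{thebibliography}{99}

\bibitem{AberkaneCurrie}
A.~Aberkane and J.~D. Currie, \emph{There exist binary circular $5/2^+$ power free words of every length}, Electron. J. Combin. \textbf{11} (2004), \#R10.

\bibitem{BMT}
K.~A. Baker, G.~F. McNulty, and W.~Taylor, \emph{Growth problems for avoidable words}, Theoret. Comput. Sci. \textbf{69} (1989), 319--345.

\bibitem{Brandenburg}
F.-J. Brandenburg, \emph{Uniformly growing $k$-th power-free homomorphisms}, Theoret. Comput. Sci. \textbf{23} (1983), 69--82.

\bibitem{Currie2002}
J.~D. Currie, \emph{There are ternary circular square-free words of length $n$ for $n\geq18$}, Electron. J. Combin. \textbf{9} (2002), \#N10.

\bibitem{Currie2005}
J.~D. Currie, \emph{Pattern avoidance: themes and variations}, Theoret. Comput. Sci. \textbf{339} (2005), 7--18.

\bibitem{CurrieFitzpatrick}
J.~D. Currie and D.~S. Fitzpatrick, \emph{Circular words avoiding patterns}, Developments in Language Theory 2002, Lecture Notes in Comput. Sci. \textbf{2450}, Springer, 2003, 319--325.

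\bibitem{CMR}
J.~D. Currie, L.~Mol, and N.~Rampersad, \emph{Avoidance bases for formulas with reversal}, arXiv:1711.08025.

\bibitem{CurrieRampersad}
J.~D. Currie and N.~Rampersad, \emph{Growth rate of binary words avoiding $xxx^R$}, Theoret. Comput. Sci. \textbf{609} (2016), 456--468.

\bibitem{Neraud}
J.~N\'eraud, \emph{Ten conferences WORDS: open problems and conjectures}, arXiv:1705.04055.

\bibitem{Ochem2021}
P.~Ochem, \emph{A family of formulas with reversal of arbitrarily high avoidability index}, Theoret. Comput. Sci. \textbf{896} (2021), 168--170.

\bibitem{OchemIndices}
P.~Ochem, \emph{The avoidability indices of formulas}, arXiv:2612.26006.

\bibitem{OchemUndecidable}
P.~Ochem, \emph{Undecidability of binary avoidability for triples of distinct variables}, arXiv:2612.33867.

\bibitem{OrnsteinWeiss}
D.~S. Ornstein and B.~Weiss, \emph{Entropy and data compression schemes}, IEEE Trans. Inform. Theory \textbf{39} (1993), 78--83.

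\bibitem{Walters}
P.~Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics \textbf{79}, Springer, 1982.

\end{thebibliography}

\end{document}
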